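\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}

\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\wM}{\widehat{M}}
\newcommand{\wD}{\widehat{D}}
\newcommand{\wG}{\widehat{\Gamma}}

\title{A Short Proof of the Null Distribution of the Latent Dimension Test\\
in Spatial Blind Source Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a spatial blind source separation model in which some of the latent
fields are white noise, together with the test of Muehlmann, Bachoc, Nordhausen
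and Yi for the number of these fields. We give a short, self-contained proof
that the test statistic is asymptotically chi-squared under their conditions.
The joint diagonalizer is handled by a single deterministic inequality, which
does not involve the gaps between the signals. The limit law then follows from
Lyapunov's theorem. The argument also covers overlapping kernels, estimation of
the dimension, an unknown mean and non-Gaussian sources.
\end{abstract}

\section{Introduction}\label{sec:intro}

Measurements of many variables over a region are usually correlated both across
variables and across locations, and a joint model for them is costly to fit.
Spatial blind source separation (SBSS), developed by \cite{nofr} and
\cite{bgnrv}, writes the data as a linear mixture of independent latent fields.
These are estimated by jointly diagonalizing several local covariance matrices.
If only $q$ of the $p$ latent fields are spatially correlated, the others can be
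discarded, so it is useful to know $q$.

\cite{mbny} have proposed a test for $q$, following the time series test of
\cite{vn}. Their main result, Proposition 3.1, states that the statistic has a
chi-squared limit under the null hypothesis. The difficulty is that the joint
diagonalizer need not converge, since the noise fields are indistinguishable
from each other and some of the signals may be as well. Their proof passes to a
subsequence along which the population matrices converge, and then transfers the
proof of Lemma 3 of \cite{vn}. That lemma rests on dividing the sources into
groups with equal autocovariances and showing that, after a permutation, every
off-diagonal block of the diagonalizer is of order $n^{-1/2}$. The proof is
completed by a limit theorem from the supplement to \cite{bgnrv} and a
four-index covariance calculation. We know of no simpler argument in the
literature.

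In this paper, we prove the same result without any of these steps. The
estimator diagonalizes the sample matrices at least as well as the true sources
do. Deleting the off-diagonal entries that it leaves therefore produces a family
of matrices that it diagonalizes \emph{exactly}, and that is still within
$O_p(n^{-1/2})$ of the population family. The ordering of the components then
shows, in the one line \eqref{eq:chain}, that the noise subspace is estimated at
this rate. Nothing has to be known about how the signals are separated from each
other. For the limit law, we use that the normalized kernel matrices are
orthonormal, which gives the limiting covariance at once. Beyond elementary
linear algebra and probability, only Lyapunov's theorem and the Cram\'er--Wold
device are needed.

Several ingredients are known. The plan of reducing the statistic to the noise
block of the latent sample matrices is that of \cite{vn} and \cite{mbny}. The
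use of quadratic forms with bounded row sums follows \cite{bgnrv} and \cite{fbd},
and diagonalizing a Gaussian quadratic form is classical. So is the equivalence
between maximizing diagonal and minimizing off-diagonal entries \citep{bacm}.
The second half of our Lemma \ref{lem:det} is a $\sin\Theta$ argument in the
spirit of \cite{dk} and \cite{wedin}, based on the extremal principle of
\cite{fan}; see also \cite{vl}. \cite{cardoso} expands the joint diagonalizer to
first order when the sources are identifiable, \cite{hk} bound the off-diagonal
residual of a randomized diagonalizer, and \cite{zhy} replace joint
diagonalization in SBSS by an eigenanalysis. Our contribution is the observation
that the residual and the ordering alone control the noise subspace of the
original estimator.

Section \ref{sec:setup} recalls the model and the statistic, Section
\ref{sec:theory} states the results, and Section \ref{sec:concl} concludes. The
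proof of the main result consists of Lemmas \ref{lem:det} and \ref{lem:prob},
the short argument that follows them, and Appendix \ref{app:general}. The other
proofs concern the variants only. Numbered results of \cite{mbny} and \cite{vn}
refer to the arXiv preprints.

\section{Setup and Model}\label{sec:setup}

A $p$-variate random field $x$ is observed at distinct locations
$s_1,\ldots,s_n\in\R^d$. It follows the SBSS model
\[
x(s)=\Omega z(s),
\]
where $\Omega$ is an invertible $p\times p$ matrix and the components
$z_1,\ldots,z_p$ of $z$ are independent fields with unit variance. We fix
kernels $f_1,\ldots,f_k:\R^d\to\R$ and let $f_0$ be the indicator of the origin.
For each of these $k+1$ kernels, put
\[
F_{n,f}=\frac1n\sum_{i,j=1}^n f(s_i-s_j)^2,\qquad
\wM(f)=\frac{1}{n\sqrt{F_{n,f}}}\sum_{i,j=1}^n f(s_i-s_j)\,x(s_i)x(s_j)^T,\qquad
M(f)=\E\,\wM(f).
\]
With $\sigma_j(\Gamma)^2=\sum_{\ell=1}^k\{\Gamma\wM(f_\ell)\Gamma^T\}_{j,j}^2$
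and $\sigma_j(\Gamma)\ge0$, the unmixing matrix is estimated by
\begin{equation}\label{eq:est}
\wG\in\argmax\Big\{\sum_{j=1}^p\sigma_j(\Gamma)^2\;:\;
\Gamma\wM(f_0)\Gamma^T=I_p,\ \ \sigma_1(\Gamma)\ge\cdots\ge\sigma_p(\Gamma)\Big\}.
\end{equation}
By compactness, a maximizer exists when $\wM(f_0)$ is invertible, and we will see
that this has probability tending to one. Any measurable choice of maximizer is
allowed. The statistic for testing that there are $r$ signals,
$0\le r\le p-1$, is
\[
t_r=\frac n2\sum_{\ell=1}^k\sum_{a,b=r+1}^p\wD_{\ell,a,b}^2,
\qquad\text{where}\quad \wD_\ell=\wG\,\wM(f_\ell)\,\wG^T .
\]

Let $q\in\{0,\ldots,p-1\}$ be the true number of signals, and write $m=p-q$ and
$\Lambda_\ell=\Omega^{-1}M(f_\ell)\Omega^{-T}$. The null hypothesis is expressed
by two conditions.

\begin{condition}\label{c:1}
Each of $z_{q+1},\ldots,z_p$ takes uncorrelated values at distinct locations.
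\end{condition}

\begin{condition}\label{c:2}
The kernels $f_1,\ldots,f_k$ are even and vanish at the origin. There is a
$\gamma>0$ such that $\sum_{\ell=1}^k\Lambda_{\ell,a,a}^2\ge\gamma^2$ for all
$a\le q$ and all large $n$.
\end{condition}

\begin{remark}
\cite{mbny} display Condition \ref{c:2} with $M(f_\ell)$ in place of
$\Lambda_\ell$, and use it when $\Omega=I_p$, where the two coincide. For a
general $\Omega$ it must be read, as their discussion indicates, as a condition
on the latent fields. Otherwise it could hold with one of $z_1,\ldots,z_q$ being
white noise.
\end{remark}

\section{Theory and Methodology}\label{sec:theory}

\subsection{Asymptotic Tests for Dimension}

The remaining conditions are also those of \cite{mbny}, with the same numbering.
Fix $\alpha,\beta,\delta>0$ and let $\phi(u)=1/(1+u^{d+\alpha})$.

\begin{condition}\label{c:3}
The latent fields are centered, stationary and Gaussian. The covariance function
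of $z_a$ is denoted by $K_a$.
\end{condition}

\begin{condition}\label{c:4}
For every $n$, the locations are at distance at least $\delta$ from each other.
\end{condition}

\begin{condition}\label{c:5}
$|K_a(s)|\le\beta\phi(\|s\|)$ for $s\in\R^d$ and $1\le a\le p$.
\end{condition}

\begin{condition}\label{c:6}
$|f_\ell(s)|\le\beta\phi(\|s\|)$ for $s\in\R^d$ and $1\le\ell\le k$.
\end{condition}

\begin{condition}\label{c:7}
$\liminf_{n\to\infty}F_{n,f_\ell}>0$ for $1\le\ell\le k$.
\end{condition}

\begin{condition}\label{c:8}
$f_\ell f_{\ell'}=0$ for $1\le\ell<\ell'\le k$.
\end{condition}

We can now state the main result, which is Proposition 3.1 of \cite{mbny}.

\begin{proposition}\label{prop:main}
Under Conditions \ref{c:1}--\ref{c:8},
\[
t_q\xrightarrow{d}\chi^2_{k(p-q)(p-q+1)/2}\qquad\text{as }n\to\infty .
\]
\end{proposition}

The next proposition corresponds to their Proposition 3.2 and Corollary 3.1. Let
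$\tilde t_q$ be the statistic obtained when the factor $F_{n,f}^{-1/2}$ is left
out of $\wM(f)$. Let $\nu_{n,1},\ldots,\nu_{n,k}$ be the eigenvalues of the
$k\times k$ matrix $G_n$ with entries
$n^{-1}\sum_{i,j}f_\ell(s_i-s_j)f_{\ell'}(s_i-s_j)$. Under Condition \ref{c:8},
they are the numbers $F_{n,f_\ell}$.

\begin{proposition}\label{prop:overlap}
Suppose that Conditions \ref{c:1}--\ref{c:6} hold, with the factor
$F_{n,f_\ell}^{-1/2}$ also left out of $\Lambda_\ell$. Let $X_1,\ldots,X_k$ be
independent $\chi^2_{m(m+1)/2}$ variables. Then, in any metric for weak
convergence, the distance between the laws of $\tilde t_q$ and
$\sum_\ell\nu_{n,\ell}X_\ell$ tends to zero.
\end{proposition}

\subsection{Estimation of the Number of Signal Components}

Propositions 3.3 and 3.4 of \cite{mbny} follow from the same construction. We let
$r$ start at zero, so that the case $q=0$ is included.

\begin{proposition}\label{prop:power}
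Under Conditions \ref{c:1}--\ref{c:8}, we have $t_r=O_p(1)$ for $r\ge q$, and
$t_r/n\ge\gamma^2/2+o_p(1)$ for $r<q$. Hence, if $c_n\to\infty$ and
$c_n=o(n)$, the smallest $r$ with $t_r\le c_n$ equals $q$ with probability
tending to one.
\end{proposition}

\subsection{General Mean}

We also recover their Proposition 3.5.

\begin{proposition}\label{prop:mean}
Propositions \ref{prop:main}--\ref{prop:power} remain true when $z$ has an
unknown constant mean and the sample mean is subtracted from every $x(s_i)$. Here
the conditions are imposed on the centered fields.
\end{proposition}

\subsection{Non-Gaussian Sources}

The journal version \citep{mbny2} is no longer restricted to Gaussian fields. We
show that the present proof is not restricted to them either. We have not
compared the following hypothesis with those of that version, and claim no
novelty for the resulting statement.

\begin{condition}\label{c:9}
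The latent fields are centered and second-order stationary, with uniformly
bounded fourth moments. Each of $z_{q+1},\ldots,z_p$ takes independent values at
distinct locations. There is a constant $\beta'$ such that, for $a\le q$ and
$u,v,u',v'\in\R^d$,
\[
\big|\Cov\{z_a(u)z_a(v),\,z_a(u')z_a(v')\}\big|
\le\beta'\phi\big(\operatorname{dist}(\{u,v\},\{u',v'\})\big).
\]
\end{condition}

\begin{proposition}\label{prop:nongauss}
Propositions \ref{prop:main}--\ref{prop:mean} remain true with Condition
\ref{c:9} in place of Condition \ref{c:3}.
\end{proposition}

\section{Concluding Remarks}\label{sec:concl}

The null distribution of the SBSS dimension test depends on the joint
diagonalizer only through its noise subspace, and that subspace is controlled by
the size of the off-diagonal residual. Lemma \ref{lem:det}, which expresses this,
is deterministic and has no spatial content. It therefore also applies to the
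time series test of \cite{vn}. Moreover, Remark \ref{rem:approx} shows that the
global maximum in \eqref{eq:est} does not have to be found: a residual of order
$o_p(n^{-1/4})$ gives the same limit.

\appendix

\section{Proofs when $\Omega=I_p$}\label{app:identity}

We write $\|\cdot\|$ for the Frobenius norm and $\|\cdot\|_{\op}$ for the
operator norm. A \emph{family} is a list $A=(A_1,\ldots,A_k)$ of matrices, with
$\|A\|^2=\sum_\ell\|A_\ell\|^2$. Multiplication by a single matrix acts term by
term, and so does the map $\diag$, which sets off-diagonal entries to zero. The
norm of a family is unchanged by orthogonal factors and is not increased by
orthogonal projections. Let $P$ be the orthogonal projection onto the last $m$
coordinates of $\R^p$.

The first lemma is all that we need to know about joint diagonalization.

\begin{lemma}\label{lem:det}
Let $\Lambda$ be a family of diagonal $p\times p$ matrices with $\Lambda P=0$ and
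$\sum_\ell\Lambda_{\ell,a,a}^2\ge\gamma^2>0$ for $a\le q$. Let $H$ be a family
with $\|H-\Lambda\|=\varepsilon$. Let $U$ be orthogonal and put
$\Delta=\diag(UHU^T)$. Suppose that $\|\Delta\|\ge\|\diag H\|$ and that
$\sigma_j^2=\sum_\ell\Delta_{\ell,j,j}^2$ is non-increasing in $j$. Then the
projection $Q=U^TPU$ satisfies
\[
\|Q-P\|\le4\sqrt2\,\varepsilon/\gamma .
\]
\end{lemma}

\subsection*{\small\emph{Proof of Lemma \ref{lem:det}}}

Put $N=U^T\Delta U$. Since $H$ and $H-\Lambda$ have the same off-diagonal
entries,
\[
\|N-H\|^2=\|\Delta-UHU^T\|^2=\|H\|^2-\|\Delta\|^2
\le\|H\|^2-\|\diag H\|^2\le\varepsilon^2 ,
\]
and therefore
\begin{equation}\label{eq:N}
\|N-\Lambda\|\le2\varepsilon .
\end{equation}
Next, $\|NP\|^2=\sum_j\sigma_j^2w_j$, where the weights $w_j=(UPU^T)_{j,j}$ lie
in $[0,1]$ and sum to $m$. Such a sum is at least the sum of the $m$ smallest
$\sigma_j^2$, which is $\|\Delta P\|^2=\|NQ\|^2$. Using \eqref{eq:N} twice, we
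obtain
\begin{equation}\label{eq:chain}
\gamma\|(I_p-P)Q\|\le\|\Lambda Q\|\le\|NQ\|+2\varepsilon
\le\|NP\|+2\varepsilon\le\|\Lambda P\|+4\varepsilon=4\varepsilon .
\end{equation}
The first inequality holds because $\Lambda_\ell$ multiplies row $a$ of $Q$ by
$\Lambda_{\ell,a,a}$. Finally, $P$ and $Q$ both have rank $m$, so
$\|Q-P\|^2=2m-2\tr(PQ)=2\|(I_p-P)Q\|^2$. \qed

\medskip
We turn to the sample matrices. Let $Z$ be the $n\times p$ matrix with entries
$z_a(s_i)$. Denote its columns by $Z_a$, their covariance matrices by $\Sigma_a$,
and the matrix of its last $m$ columns by $Y$. Then, for $0\le\ell\le k$,
\[
\sqrt n\,\wM(f_\ell)=Z^TW_\ell Z,\qquad\text{where}\quad
W_\ell=\Big(f_\ell(s_i-s_j)\big/\sqrt{nF_{n,f_\ell}}\Big)_{i,j=1}^n .
\]
Each $W_\ell$ is symmetric with $\|W_\ell\|=1$. By Conditions \ref{c:2} and
\ref{c:8}, the matrices $W_1,\ldots,W_k$ have zero diagonal and are orthonormal
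for the trace inner product. Write $\Lambda=(M(f_1),\ldots,M(f_k))$, and let
$\mathcal S$ be the Euclidean space of families of symmetric $m\times m$
matrices. Its dimension is $km(m+1)/2$.

\begin{lemma}\label{lem:prob}
Under Conditions \ref{c:1}--\ref{c:8}, the following hold.
\begin{itemize}
\item[(i)] $M(f_0)=I_p$, and $\Lambda$ is a family of diagonal matrices with
$\Lambda P=0$ and $\|\Lambda\|=O(1)$.
\item[(ii)] $\wM(f_\ell)-M(f_\ell)=O_p(n^{-1/2})$ for $0\le\ell\le k$.
\item[(iii)] The family $V=(Y^TW_\ell Y/\sqrt2)_{\ell=1}^k$ converges in
distribution to a standard Gaussian vector of $\mathcal S$.
\end{itemize}
\end{lemma}

\subsection*{\small\emph{Proof of Lemma \ref{lem:prob}}}

By Condition \ref{c:4} and a comparison of volumes, a ball of radius $u$ contains
at most $(1+2u/\delta)^d$ locations. Summing over dyadic shells gives
\begin{equation}\label{eq:rows}
\max_i\sum_{j=1}^n\phi(\|s_i-s_j\|)
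\le(1+2/\delta)^d+\sum_{h\ge0}(1+2^{h+2}/\delta)^d\,2^{-h(d+\alpha)}<\infty .
\end{equation}
The operator norm of a symmetric matrix is at most its largest absolute row sum.
Hence Conditions \ref{c:5}--\ref{c:7} give
\begin{equation}\label{eq:op}
\|\Sigma_a\|_{\op}=O(1),\qquad\|W_\ell\|_{\op}=O(n^{-1/2}).
\end{equation}

(i) The sources are independent and centered, so $M(f_\ell)$ is diagonal with
entries $n^{-1/2}\tr(W_\ell\Sigma_a)$. These equal one for $\ell=0$. They vanish
for $\ell\ge1$ and $a>q$, because then $\Sigma_a=I_n$ and $\tr W_\ell=0$. By the
Cauchy--Schwarz inequality, they are bounded by
$n^{-1/2}\|W_\ell\|\|\Sigma_a\|\le\|\Sigma_a\|_{\op}$.

(ii) In distribution, $Z_a^TW_\ell Z_b=g_a^TAg_b$, where
$A=\Sigma_a^{1/2}W_\ell\Sigma_b^{1/2}$ and $g_1,\ldots,g_p$ are independent
standard Gaussian vectors. The variance is $\|A\|^2$ if $a\ne b$ and $2\|A\|^2$
if $a=b$. Since
$\|A\|^2\le\|\Sigma_a\|_{\op}\|\Sigma_b\|_{\op}\|W_\ell\|^2=O(1)$, Chebyshev's
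inequality applies.

(iii) Stacking the columns of $Y$ gives a standard Gaussian vector
$y\in\R^{nm}$. For a fixed $C\in\mathcal S$,
\begin{equation}\label{eq:B}
\langle C,V\rangle=y^TBy,\qquad\text{where}\quad
B=\frac1{\sqrt2}\sum_{\ell=1}^kC_\ell\otimes W_\ell .
\end{equation}
The matrix $B$ is symmetric and has zero diagonal. Orthonormality gives
$2\|B\|^2=\|C\|^2$, and \eqref{eq:op} gives $\|B\|_{\op}\to0$. Let $\lambda_j$ be
the eigenvalues of $B$, which sum to zero. Diagonalizing $B$, we get
\[
\langle C,V\rangle=\sum_j\lambda_j(\xi_j^2-1)
\]
with independent standard Gaussian variables $\xi_j$. The summands are
independent and centered, and their variances add up to $2\|B\|^2=\|C\|^2$. Their
fourth moments add up to $60\sum_j\lambda_j^4\le60\|B\|_{\op}^2\|B\|^2\to0$. By
Lyapunov's theorem, $\langle C,V\rangle\xrightarrow{d}\mathcal N(0,\|C\|^2)$, and
the Cram\'er--Wold device gives (iii). \qed

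\subsection*{\small\emph{Proof of Proposition \ref{prop:main}}}

Write $\wM=(\wM(f_1),\ldots,\wM(f_k))=\Lambda+E$, so that $E=O_p(n^{-1/2})$. By
Lemma \ref{lem:prob}, with probability tending to one all eigenvalues of
$\wM(f_0)$ are at least $1/2$, and we work on this event. Since
$|u^{-1/2}-1|\le|u-1|$ for $u\ge1/2$,
\[
S:=\wM(f_0)^{-1/2}=I_p+O_p(n^{-1/2}),\qquad
H:=S\wM S=\Lambda+O_p(n^{-1/2}).
\]
The first constraint in \eqref{eq:est} says that $\wG=US$ with $U$ orthogonal.
Thus $\wD=UHU^T$, and the maximum in \eqref{eq:est} is $\|\diag(UHU^T)\|^2$. The
matrix $S$, with its rows sorted, is also admissible, and has the value
$\|\diag H\|^2$. Lemma \ref{lem:det} therefore applies and gives
\[
R:=QS=P+O_p(n^{-1/2}).
\]
From $PU=UQ$ we have $P\wD P=U(R\wM R^T)U^T$, so that
$t_q=\frac n2\|R\wM R^T\|^2$. Since $P\Lambda=\Lambda P=0$,
\begin{equation}\label{eq:expand}
R\wM R^T=(R-P)\Lambda(R-P)^T+RER^T=PEP+O_p(n^{-1}).
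\end{equation}
The family $PEP=P\wM P$ equals $\sqrt{2/n}\,V$ in its lower right block and is
zero elsewhere. Hence
\begin{equation}\label{eq:final}
\sqrt{t_q}=\|V\|+O_p(n^{-1/2}),
\end{equation}
and Lemma \ref{lem:prob}(iii) shows that $t_q$ converges in distribution to a
chi-squared variable with $\dim\mathcal S=km(m+1)/2$ degrees of freedom. \qed

\begin{remark}\label{rem:approx}
Maximality was used only to obtain \eqref{eq:N}. Suppose that $\wG$ merely
satisfies the two constraints in \eqref{eq:est}, and that
$\eta=\|\wD-\diag\wD\|=o_p(n^{-1/4})$. Then $\|N-\Lambda\|\le\eta+\varepsilon$,
and the same steps give $R-P=o_p(n^{-1/4})$. The error in \eqref{eq:expand}
becomes $o_p(n^{-1/2})$, so the limit is unchanged.
\end{remark}

\subsection*{\small\emph{Proof of Proposition \ref{prop:overlap}}}

Use $W_\ell=n^{-1/2}(f_\ell(s_i-s_j))_{i,j}$. By \eqref{eq:rows}, these matrices
satisfy \eqref{eq:op} without Condition \ref{c:7}. Hence their Frobenius norms
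are bounded, and so is their Gram matrix $G_n$. The proofs of Lemma
\ref{lem:prob}(i), (ii) and of \eqref{eq:final} still apply. In \eqref{eq:B} we
now have $2\|B\|^2=\sum_{\ell,\ell'}G_{n,\ell,\ell'}\tr(C_\ell C_{\ell'})$. Along
any subsequence on which $G_n\to G$, the proof of (iii) shows that $V$ has a
centered Gaussian limit with covariance $G\otimes I_{m(m+1)/2}$. Along it, both
laws in the statement converge to that of $\sum_\ell\nu_\ell X_\ell$, where the
$\nu_\ell$ are the eigenvalues of $G$. Every subsequence contains such a
subsequence, which proves the claim. \qed

\subsection*{\small\emph{Proof of Proposition \ref{prop:power}}}

As $t_r$ is non-increasing in $r$ and $t_q=O_p(1)$, we only need to bound
$t_{q-1}$ from below when $q\ge1$. The kernel of $P$ has dimension $q$, so it
contains a unit vector $v$ orthogonal to the first $q-1$ rows of $U$. Then
$\|Nv\|\le\sigma_q$ and $\|\Lambda v\|\ge\gamma$, and \eqref{eq:N} gives
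$\sigma_q\ge\gamma-2\varepsilon$. Thus
$t_{q-1}/n\ge\sigma_q^2/2\ge\gamma^2/2+o_p(1)$. It follows that
$t_q\le c_n<t_{q-1}$ with probability tending to one. \qed

\subsection*{\small\emph{Proof of Proposition \ref{prop:mean}}}

Centering replaces $W_\ell$ by $JW_\ell J$, where
$J=I_n-\mathbf 1\mathbf 1^T/n$. The result does not depend on the mean, which we
may take to be zero. In
\[
W_\ell-JW_\ell J=(I_n-J)W_\ell+JW_\ell(I_n-J),
\]
each term on the right has the form $uv^T$ with $\|u\|\|v\|\le\|W_\ell\|_{\op}$.
By the Cauchy--Schwarz inequality and \eqref{eq:op},
$\E|Z_a^Tuv^TZ_b|=O(n^{-1/2})$. So each $\wM(f_\ell)$ changes by $O_p(n^{-1})$,
which affects neither Lemma \ref{lem:prob}(ii) nor \eqref{eq:final}. \qed

\subsection*{\small\emph{Proof of Proposition \ref{prop:nongauss}}}

Gaussianity was used only in parts (ii) and (iii) of Lemma \ref{lem:prob}. For
(ii), write $\phi_{ij}=\phi(\|s_i-s_j\|)$. There is a constant $c$ such that
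\[
\big|\Cov\{z_a(s_i)z_b(s_j),\,z_a(s_{i'})z_b(s_{j'})\}\big|
\le c\,(\phi_{ii'}+\phi_{ij'}+\phi_{ji'}+\phi_{jj'}).
\]
Indeed, for $a\ne b$ the covariance is $K_a(s_i-s_{i'})K_b(s_j-s_{j'})$. For
$a=b\le q$ the bound follows from Condition \ref{c:9}. For $a=b>q$ the covariance
is bounded, and is zero unless the two pairs share a location. The absolute row
sums of $W_\ell$ are $O(n^{-1/2})$, so \eqref{eq:rows} yields
$\Var(Z_a^TW_\ell Z_b)\le O(n^{-1})\sum_{i,i'}\phi_{ii'}=O(1)$.

For (iii) we use Lindeberg's replacement method, as in \cite{rotar} and
\cite{moo}. The coordinates of $y$ are independent, centered and of unit
variance, with fourth moments at most some $\kappa\ge3$. Replace them one at a
time by independent standard Gaussian variables. Because $B$ has zero diagonal,
at step $j$ the form \eqref{eq:B} can be written as $T+\xi L$, where $\xi$ is the
coordinate being replaced and is independent of $(T,L)$. Expanding the fourth
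power gives $\E L^4\le16\kappa b_j^4$, with $b_j^2=\sum_iB_{i,j}^2$. The first
two moments of $\xi$ are preserved, so by Taylor's formula this step changes the
characteristic function at $\tau$ by at most $3\kappa^{3/2}|\tau|^3b_j^3$. Since
$\sum_jb_j^3\le\|B\|_{\op}\|B\|^2\to0$, the limit is the same as in the Gaussian
case. \qed

\section{Proofs for a General $\Omega$}\label{app:general}

Let $\wM_z(f)$ be the sample matrices computed from $z$. Then
$\wM(f)=\Omega\wM_z(f)\Omega^T$, with or without centering or normalization, and
so
\[
\Gamma\wM(f)\Gamma^T=(\Gamma\Omega)\wM_z(f)(\Gamma\Omega)^T
\qquad\text{for every }\Gamma .
\]
Consequently, if $\wG$ solves \eqref{eq:est} for $x$, then $\wG\Omega$ solves it
for $z$ and gives the same matrices $\wD_\ell$. The conditions do not depend on
$\Omega$, and Appendix \ref{app:identity} holds for every choice of maximizer.
All the results therefore hold for a general $\Omega$. \qed

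\end{document}
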